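\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,fullpage}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cX}{{\cal X}}
\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\spr}{\operatorname{spr}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{A stability criterion for a two-cycle heteroclinic network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the type Z heteroclinic network in $\R^6$ formed by two cycles with
a common connection. Podvigina showed that it can be fragmentarily
asymptotically stable when both cycles are completely unstable. She suggested
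that it might be so stable whenever the dominant eigenvalues of the two
transition matrices exceed one. We determine stability throughout this range,
up to a set of measure zero. If four explicit inequalities hold, the network is
completely unstable. They hold on a non-empty open set, so the suggested
implication is false. Otherwise, for almost every system, the network is
predominantly asymptotically stable. The proof does not require knowledge of
the order in which trajectories visit the cycles. In particular, the network
can be predominantly asymptotically stable although no omnicycle is
trail-stable.
\end{abstract}

\section{Introduction}

A compact heteroclinic network can be asymptotically stable only if it contains
the unstable manifolds of its nodes \cite{pcl20}. For a network of
one-dimensional connections with a splitting node one therefore uses weaker
notions. It may attract a set of positive measure (fragmentary asymptotic
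stability, f.a.s.), or a set of asymptotically full measure in its
neighbourhood (predominant asymptotic stability, p.a.s.).

For a cycle of type Z, fragmentary stability is studied by means of the
eigenvalues and eigenvectors of transition matrices \cite{op12}. Stability of
networks in $\R^4$ has been analysed through their subcycles
\cite{br94,cl14,ks94}. In higher dimensions trajectories can switch between
cycles forever. Transition matrices still apply to each periodic switching
pattern, called an omnicycle in \cite{op21}; see also \cite{pr22}, and
\cite{pero} for a projective approach. However, there are infinitely many such
patterns, and they need not describe the attracted trajectories. Irregular
cycling was found by Postlethwaite and Dawes \cite{pd05}. Restrictions on
switching were proved in \cite{cg23}, and stability of individual aperiodic
patterns was discussed in \cite{bl24}.

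The closest work to ours is that of Podvigina \cite{op21} on the network
$\cX=\cC_L\cup\cC_R\subset\R^6$, where
$$\cC_L:\,(\xi_1\to\xi_2\to\xi_3\to\xi_4\to),\qquad
\cC_R:\,(\xi_1\to\xi_2\to\xi_5\to\xi_6\to).$$
Assuming some eigenvalues to be small, she proved that the omnicycle
alternating between $\cC_L$ and $\cC_R$ can be trail-stable while both cycles
are completely unstable. In all her simulations the dominant eigenvalues
$\lambda_L,\lambda_R$ of the two transition matrices exceeded one, and the
trajectories approached $\cX$, often irregularly. A remark in section 5.2 of
\cite{op21} leaves open whether $\lambda_L>1$ and $\lambda_R>1$ imply that
$\cX$ is f.a.s.

We show that they do not, and we find the missing condition. Given
$\lambda_L,\lambda_R>1$, the network is completely unstable if the inequalities
(\ref{U}) below hold. If they fail, it is p.a.s. for almost every system. This
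includes almost every member of the cubic family used in \cite{op21}.

The criterion comes from a linear function of logarithmic coordinates, as in
Hofbauer's method of average Lyapunov functions \cite{hs98}. Such a function is
not enough to prove stability. On each turn a trajectory is lost if it leaves
$\xi_2$ between the two outgoing connections, and these losses must be summed
over all switching patterns. To do so we move the plane separating the two
routes while keeping the transition matrices fixed. Moving a discontinuity and
counting itineraries are ideas from the theory of piecewise contractions
\cite{npr,gp24}. Our maps need not contract, even projectively. We use instead
the exponential growth of the logarithmic coordinates and an algebraic bound on
the number of returns to the plane.

Section \ref{sec2} contains definitions, and section \ref{sec3} describes the
return map. The criterion is stated and proved in section \ref{sec4}. In
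section \ref{sec5} we apply it to the cubic family, give the counterexample,
and exhibit p.a.s. networks without trail-stable omnicycles.

\section{Background and definitions}\label{sec2}

\subsection{The network}

Let $\dot x=f(x)$ be a $C^\infty$ system in $\R^6$, equivariant under the group
$\Z_2^6$ of sign changes of the coordinates. We assume that it has an
equilibrium $\xi_j$ on each positive coordinate half-axis, and a connection
from $\xi_j$ to $\xi_i$ in the $(x_j,x_i)$-plane for each $ji$ in
$$\cE=\{12,\ 23,\ 34,\ 41,\ 25,\ 56,\ 61\}.$$
The network $\cX$ consists of these equilibria and connections and their
symmetric images. By symmetry it suffices to work in the positive orthant.

For $i\ne j$, let $\mu_{ji}$ be the eigenvalue of ${\rm d}f(\xi_j)$ with
eigenvector $\be_i$. As in \cite{op21}, the radial eigenvalues are negative,
$\mu_{ji}>0$ for $ji\in\cE$, and all other $\mu_{ji}$ are negative. These signs
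define an open set $\cP\subset\R^{30}$ of parameters $\mu=(\mu_{ji})$. We put
$\mu_{jj}=0$ and $\mu_j=(\mu_{j1},\ldots,\mu_{j6})$.

The system is {\it non-resonant} if, at each $\xi_j$, no eigenvalue is a linear
combination of the six eigenvalues with non-negative integer coefficients of
sum at least two. By Sternberg's theorem \cite{st58}, the system is then
smoothly conjugate to its linear part near each $\xi_j$.

Inequalities between vectors or matrices are understood entrywise. Lebesgue
measure is denoted by $\vol$, the spectral radius by $\spr$, and
$\one=(1,1,1,1)$. The positive constants $C$ and $\gamma$ may change from line
to line.

\subsection{Stability}

Let $B_\varepsilon(\cX)$ be the $\varepsilon$-neighbourhood of $\cX$. The local
basin $\cB_\delta(\cX)$ is the set of points whose forward trajectories stay in
$B_\delta(\cX)$ and converge to $\cX$.

\begin{definition}[\cite{op12,pa11}]
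The network is {\rm completely unstable} if $\vol\cB_\delta(\cX)=0$ for some
$\delta>0$, and {\rm f.a.s.} otherwise. It is {\rm p.a.s.} if for every
$\delta>0$
$$\lim_{\varepsilon\to0}
\frac{\vol(\cB_\delta(\cX)\cap B_\varepsilon(\cX))}{\vol B_\varepsilon(\cX)}=1.$$
\end{definition}

The last property is also called essential asymptotic stability \cite{br94}.

A trajectory in the open orthant that stays near $\cX$ has an {\it itinerary},
the sequence of letters $L,R$ recording the cycles it follows. Omnicycles
correspond to periodic itineraries. An omnicycle is {\it trail-stable}
\cite{op21} if, for every $\delta>0$, it is followed by a subset of
$\cB_\delta(\cX)$ of positive measure.

\section{The return map}\label{sec3}

\subsection{Transition matrices}

In the coordinates $\eta_l=-\ln x_l$, the linearised passage near $\xi_j$
towards $\xi_i$ is
$$N_{ji}\eta=\eta-(\eta_i/\mu_{ji})\,\mu_j,\qquad\eta\in\R^6.$$
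Put $\tilde M_L=N_{12}N_{41}N_{34}N_{23}$ and
$\tilde M_R=N_{12}N_{61}N_{56}N_{25}$. The transition matrices $M_L,M_R$ are
their restrictions to the subspace $\eta_1=\eta_2=0$, whose points we write as
$y=(y_3,y_4,y_5,y_6)$. The times spent near the nodes of $\cC_L$ are
$$t_2=\frac{y_3}{\mu_{23}},\quad t_3=\frac{y_4+|\mu_{24}|t_2}{\mu_{34}},\quad
t_4=\frac{|\mu_{21}|t_2+|\mu_{31}|t_3}{\mu_{41}},\quad
t_1=\frac{|\mu_{32}|t_3+|\mu_{42}|t_4}{\mu_{12}},$$
and $y'=M_Ly$ is given by
\begin{equation}\label{ML}
\begin{aligned}
y_3'&=|\mu_{43}|t_4+|\mu_{13}|t_1,\qquad y_4'=|\mu_{14}|t_1,\\
y_5'&=y_5-\mu_{25}t_2+|\mu_{35}|t_3+|\mu_{45}|t_4+|\mu_{15}|t_1,\\
y_6'&=y_6+|\mu_{26}|t_2+|\mu_{36}|t_3+|\mu_{46}|t_4+|\mu_{16}|t_1.
\end{aligned}
\end{equation}
Exchanging the indices $(3,4)\leftrightarrow(5,6)$ gives $M_R$.

Let $\kappa=\mu_{25}/\mu_{23}$ and $\varphi(y)=y_5-\kappa y_3$. The
{\it switching plane} $\varphi=0$ separates the routes $\cC_L$ ($\varphi>0$)
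and $\cC_R$ ($\varphi<0$). By (\ref{ML}),
\begin{equation}\label{form}
M_Ly=(0,0,\varphi(y),y_6)+P_L\binom{y_3}{y_4},\qquad
M_Ry=(-\varphi(y)/\kappa,y_4,0,0)+P_R\binom{y_5}{y_6}
\end{equation}
with positive $4\times2$ matrices $P_L,P_R$. Let $A_L$ be the diagonal block of
$M_L$ with indices $3,4$, and $A_R$ that of $M_R$ with indices $5,6$. Both
blocks are positive, and
\begin{equation}\label{det}
\det A_L=\frac{\mu_{21}\mu_{32}\mu_{43}\mu_{14}}{\mu_{12}\mu_{23}\mu_{34}\mu_{41}}>0,
\end{equation}
with a similar formula for $A_R$. Their Perron eigenvalues are $\lambda_L$ and
$\lambda_R$.

\begin{lemma}\label{coord}
Define $a,d\in\R^4$ by $a_i=\mu_{2i}/|\mu_{21}|$ and
$d_i=|\mu_{1i}|/\mu_{12}$, $3\le i\le6$. Then $a$, $d$, the eigenvalues
$\mu_{12},\mu_{21},\mu_{34},\mu_{41},\mu_{56},\mu_{61}$, columns $3,4$ of $M_L$
and columns $5,6$ of $M_R$ form smooth coordinates on $\cP$.
\end{lemma}

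\begin{proof}
There are 30 quantities, so it suffices to recover $\mu$ from them smoothly.
They give $\mu_1$, $\mu_2$ and the independent linear forms $t_2,t_3$. In
(\ref{ML}), $y_4'$ gives $t_1$. Then $y_3'$ gives $|\mu_{43}|t_4$, and hence
$\mu_{43}$ and $\mu_{31}$. The forms $t_3,t_4$ are independent, so $t_1$,
$y_5'$ and $y_6'$ give $\mu_{3i}$ and $\mu_{4i}$ for $i=2,5,6$. In the same way
$M_R$ gives $\mu_5$ and $\mu_6$.
\end{proof}

In particular, $\kappa=a_5/a_3$ can be varied with $M_L$ and $M_R$ fixed.

\subsection{Local and global maps}

A rough estimate, valid for all systems, will suffice for instability.

\begin{lemma}\label{rough}
Fix a small cross-section to the connection $12$ and put $y_l=-\ln x_l$ on it.
There is a constant $C$ such that, for all small $\delta$, successive
intersections $y,y'$ of a trajectory staying in $B_\delta(\cX)$ and in the open
orthant satisfy $|y'-M_\sigma y|\le C$, where $\cC_\sigma$ is the cycle
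followed.
\end{lemma}

\begin{proof}
Consider a passage between fixed sections across $hj$ and $ji$. For $l\ne j$ we
have $\dot\eta_l=-\mu_{jl}+O(|x-\xi_j|)$. Since $\xi_j$ is hyperbolic, the
integral of $|x-\xi_j|$ is bounded independently of the passage time $T$. Also
$\eta_j=O(1)$ at both ends. So $\eta$ changes by $-T\mu_j+O(1)$. At the end
$\eta_i=O(1)$, which determines $T$ and shows that $\eta$ is mapped to
$N_{ji}\eta+O(1)$. Compose four passages.
\end{proof}

Now let the system be non-resonant. Normalise the linearising map near $\xi_j$
to have identity derivative at $\xi_j$, and average it over the isotropy group
to make it equivariant. In this chart take a box which each incoming connection
$hj$ enters through a face $x_h={\rm const}$. Rescale so that the non-radial
sides of the box are $|x_l|\le1$. On the face $\Sigma_{hj}=\{x_h=1\}$ we use the
radial coordinate $r$, measured from the connection, and the four coordinates
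$\eta_l=-\ln x_l$, $l\ne h,j$. On $\Sigma=\Sigma_{12}$ we write $y$ for $\eta$.

For $\nu\in\cE$ let $Q_\nu$ be the product of the maps $N_{ji}$ leading from
$\Sigma_\nu$ to $\Sigma$, with $Q_{12}=I$. As a map of $\R^4$ it is invertible,
because $M_L$ and $M_R$ are. Put
$$\omega(y)=\min(y_3,y_4,y_5,y_6,|\varphi(y)|),$$
and let $\sigma(y)=L$ if $\varphi(y)\ge0$ and $\sigma(y)=R$ otherwise.

\begin{lemma}\label{fine}
For a non-resonant system there are $c_L,c_R\in\R^4$ and $C,\theta,\bar r>0$
with the following property. Define
\begin{equation}\label{F}
F(y)=M_{\sigma(y)}y+c_{\sigma(y)}.
\end{equation}
If $|r|\le\bar r$ and $\omega(y)$ is large, the trajectory through
$(r,y)\in\Sigma$ makes a turn around $\cC_{\sigma(y)}$ within distance
$C(|r|+e^{-\theta\omega(y)})$ of $\cX$. It returns to $\Sigma$ at
$$(0,F(y))+\Psi(r,y),\qquad |\Psi|+|D\Psi|\le Ce^{-\theta\omega(y)}.$$
For $\nu\ne12$, the passage from $(r,\eta)\in\Sigma_\nu$ to $\Sigma$ satisfies
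the same estimates, with an affine map $Q_\nu\eta+c_\nu$ in place of $F(y)$ and
$\min_l\eta_l$ in place of $\omega(y)$.
\end{lemma}

\begin{proof}
The flow in the box at $\xi_j$ is linear. The trajectory reaches the face
$x_i=1$ at time $\eta_i/\mu_{ji}$, with logarithmic coordinates exactly
$N_{ji}\eta$, provided that these four coordinates are positive. At $\xi_2$ the
sign of $\varphi$ selects $i$, and the time and the four coordinates are at
least $\gamma\omega(y)$. At the other nodes they are at least
$\gamma\min_l\eta_l$. Hence, at the exit, the radial coordinate and the four
transverse $x_l$ are exponentially small, together with their derivatives in
$(r,\eta)$. The distance estimate follows by comparison with the incoming
connection during the first half of the passage, and with the outgoing one
during the second half.

The global map to $\Sigma_{ji}$ is a smooth equivariant diffeomorphism, so it
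multiplies each transverse $x_l$ by a smooth positive function. Therefore it
adds a constant vector to $\eta$ and gives $r=0$, up to errors that are
exponentially small with their derivatives. Composing these maps proves the
lemma.
\end{proof}

\section{Stability of the network}\label{sec4}

Order the indices as $(3,5\,|\,4,6)$ and write
$$H=M_L+M_R-2I=\begin{pmatrix}H_0&H_1\\H_2&W-I\end{pmatrix}.$$
By (\ref{form}), the $2\times2$ blocks $H_1$, $H_2$ and $W$ are positive. If
$\spr W<1$, let
$$S=H_0+H_1(I-W)^{-1}H_2,$$
with rows and columns indexed by $3,5$. The condition for instability is
\begin{equation}\label{U}
\spr W<1,\qquad S_{35}<0,\qquad S_{53}<0,\qquad\det S<0.
\end{equation}

\begin{theorem}\label{main}
Consider systems with $\lambda_L>1$ and $\lambda_R>1$.
\begin{itemize}
\item[(a)] If (\ref{U}) holds, then $\cX$ is completely unstable.
\item[(b)] For each $c=(c_L,c_R)\in\R^8$ there is a null set
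${\cal N}_c\subset\cP$ with the following property. If a non-resonant system
has the constants $c$ in (\ref{F}), $\mu\notin{\cal N}_c$, and (\ref{U}) fails,
then $\cX$ is p.a.s.
\end{itemize}
The pairs $(\mu,c)$ with $\mu\in{\cal N}_c$ form a null set in $\R^{38}$.
\end{theorem}

Thus, for non-resonant systems in this range and outside the null set, f.a.s.,
p.a.s. and the failure of (\ref{U}) are equivalent. The proof occupies the rest
of this section, where we assume $\lambda_L,\lambda_R>1$.

\subsection{Linear Lyapunov functions}

Columns $5,6$ of $M_L-I$ and columns $3,4$ of $M_R-I$ vanish. Hence, for a row
vector $\ell$,
\begin{equation}\label{incr}
\ell M_Ly-\ell y=(\ell H)_3y_3+(\ell H)_4y_4,\qquad
\ell M_Ry-\ell y=(\ell H)_5y_5+(\ell H)_6y_6.
\end{equation}

\begin{lemma}\label{alt}
If (\ref{U}) holds, then $\ell H<0$ for some $\ell>0$. If (\ref{U}) fails and
$\det H\ne0$, then $\ell H>0$ for some $\ell>0$.
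\end{lemma}

\begin{proof}
If $\spr W\ge1$, let $w>0$ be a left Perron vector of $W$. For small
$\varepsilon>0$ the vector $\ell=(\varepsilon,\varepsilon\,|\,w)$ satisfies
$\ell H>0$.

Let $\spr W<1$, so that $\det H=\det(W-I)\det S$ and $\det S\ne0$. The number
$W_{44}<1$ is a diagonal entry of the positive matrix $A_L$, so it lies between
the two eigenvalues of $A_L$. Hence $\det(I-A_L)<0$. Expanding $(I-W)^{-1}$ in
powers of $W$ gives
$$S_{33}\ge H_{33}+\frac{H_{34}H_{43}}{1-W_{44}}=-\frac{\det(I-A_L)}{1-W_{44}}>0.$$
Similarly $S_{55}>0$.

If $S_{35}\ge0$, then $pS>0$ for $p=(1,\varepsilon)$ with $\varepsilon>0$
small. The case $S_{53}\ge0$ is symmetric. If both entries are negative, then
$p=(S_{55}-S_{53},S_{33}-S_{35})$ is positive and $pS=(\det S,\det S)$. So there
is $p>0$ such that $pS<0$ if (\ref{U}) holds, and $pS>0$ otherwise. Put
$$\ell=\bigl(p\,\big|\,(pH_1-(s,s))(I-W)^{-1}\bigr).$$
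Then $\ell H=(pS+O(s)\,|\,s,s)$, and it remains to take a small $s$ of the
appropriate sign.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Take $\ell>0$ with $\ell H<0$. A trajectory in the open orthant cannot remain
near one $\xi_j$, since an expanding coordinate grows there. If it stays in
$B_\delta(\cX)$, it therefore crosses the section of lemma \ref{rough}
infinitely often, each time with all $y_l\ge\ln(1/\delta)$. By that lemma and
(\ref{incr}), $\ell y'\le\ell y-1$ when $\delta$ is small. This contradicts
$\ell y>0$. Thus $\cB_\delta(\cX)$ lies in the coordinate hyperplanes.
\end{proof}

In lemmas \ref{growth}--\ref{avoid} the matrices $M_L,M_R$ and the constants
$c$ are fixed, and $\ell H>0$ for some $\ell>0$. We call $\kappa$
{\it admissible} if $P_L$ and $P_R$ in (\ref{form}) are positive, which is an
open condition. We write $F_\kappa$ and $\varphi_\kappa$ to show the dependence
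on $\kappa$.

\begin{lemma}\label{growth}
Let $\kappa_0$ be admissible and let $m\in\R^4$ be positive. There are a closed
cone $K\subset(0,\infty)^4\cup\{0\}$ with $m$ in its interior, an open interval
$J\ni\kappa_0$, and $\lambda>1$, $R_0>0$, such that
$$F_\kappa(y)\in K\quad\hbox{and}\quad\ell F_\kappa(y)\ge\lambda\,\ell y$$
for all $\kappa\in J$ and all $y\in K$ with $\ell y\ge R_0$. With $c$ replaced
by $0$, this holds on all of $K$.
\end{lemma}

\begin{proof}
Let $u(y_3,y_4)$ and $v(y_5,y_6)$ be the linear forms given by positive left
Perron vectors of $A_L$ and $A_R$. Take a bounded $J$ with admissible closure,
and put
$$K=\{y\ge0:\ \varepsilon v\le u\le v/\varepsilon,\ \
y_l\ge\varepsilon^2(u+v)\hbox{ for all }l\}.$$
Let $0\ne y\in K$, $\varphi_\kappa(y)\ge0$ and $y'=M_Ly$. By (\ref{form}),
$$u'=\lambda_Lu,\qquad\gamma u\le v'\le v+Cu,\qquad y_l'\ge\gamma u,$$
with constants independent of $\kappa\in\bar J$ and $\varepsilon$. For small
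$\varepsilon$ it follows that
$$\varepsilon<\frac{\lambda_L\varepsilon}{1+C\varepsilon}\le\frac{u'}{v'}
\le\frac{\lambda_L}\gamma<\frac1\varepsilon,\qquad
y_l'\ge\frac{\gamma\varepsilon}2(u+v)>\varepsilon^2(u'+v').$$
So $y'$ is interior to $K$, and $\ell y'>\ell y$ by (\ref{incr}). The same holds
for $M_R$ where $\varphi_\kappa\le0$. By compactness these strict inequalities
are uniform on $K\cap\{\ell y=1\}$. They therefore survive the addition of
$c_\sigma$ when $\ell y$ is large.
\end{proof}

\subsection{Returns to the switching plane}

For a word $w=w_1\ldots w_n$ in $L,R$ put $M_w=M_{w_n}\cdots M_{w_1}$, and let
$w|j$ be its prefix of length $j$. We call $(M_L,M_R,\kappa)$
{\it non-degenerate} if
\begin{itemize}
\item[(i)] for $\sigma=L,R$, the number $1$ is not an eigenvalue of $A_\sigma$,
and $\varphi$ does not vanish on the eigenvector of $M_\sigma$ associated with
$\lambda_\sigma$;
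\item[(ii)] the four forms $\varphi\circ M_{w|j_i}$ are linearly independent
whenever both the number of letters $L$ and the number of letters $R$ in
$w|j_i$ increase strictly with $i=1,2,3,4$.
\end{itemize}

\begin{lemma}\label{hits}
Non-degeneracy holds for almost every $\mu$. If it holds and the vectors
$y^j=M_{w|j}y^0$, $0\le j\le n$, are all positive, then at most six of them lie
on the switching plane.
\end{lemma}

\begin{proof}
By lemma \ref{coord} we may treat $\kappa$ and the sixteen non-trivial matrix
entries as independent variables. Condition (i) excludes two hypersurfaces and,
for given matrices, at most two values of $\kappa$. Condition (ii) requires
countably many polynomial determinants to be non-zero. To see that none
vanishes identically, take $M_L={\rm diag}(A_L,I)$ and
$M_R={\rm diag}(I,A_R)$ with
$$A_L=\begin{pmatrix}\alpha_1&\alpha_2-\alpha_1\\0&\alpha_2\end{pmatrix},\qquad
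A_R=\begin{pmatrix}\alpha_3&\alpha_4-\alpha_3\\0&\alpha_4\end{pmatrix}.$$
If $w|j_i$ has $p_i$ letters $L$ and $q_i$ letters $R$, column operations reduce
the determinant to
$$\kappa^2\det\bigl(\alpha_1^{p_i},\ \alpha_2^{p_i},\ \alpha_3^{q_i},\
\alpha_4^{q_i}\bigr)_{1\le i\le4}.$$
Its 24 monomials are distinct, so it is a non-zero polynomial.

For the second claim let $y>0$. By (i) and (\ref{det}), the function
$k\mapsto\varphi(M_\sigma^ky)$ is a combination of three exponentials with
distinct positive bases. The coefficient of $\lambda_\sigma^k$ is non-zero, by
(i) and because the left Perron vector of $A_\sigma$ is positive. Such a
function has at most two real zeros. Suppose that $\varphi(y^j)=0$ at times
$j_1<\dots<j_7$. Then both letters occur between $j_i$ and $j_{i+2}$. Applying
(ii) to $j_1,j_3,j_5,j_7$ gives $y^0=0$, a contradiction.
\end{proof}

For $\rho>0$ let
$$G_\rho=\{y:\ \omega(F^ny)>\rho(n+1)^2\hbox{ for all }n\ge0\}.$$

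\begin{definition}
Let $m\in\R^4$ be positive. The pair $(F,m)$ is {\rm regular} if, for every
$\rho>0$ and every cube $Z\subset\R^4$,
$$\vol\{z\in Z:\ Rm+z\notin G_\rho\}\to0\quad\hbox{as }R\to\infty.$$
\end{definition}

Since $Z$ is arbitrary, it suffices to check this for integer $R$, and for
countably many $\rho$ and $Z$. In particular, regularity is a Borel condition on
$(M_L,M_R,\kappa,c,m)$. It is unchanged when $m$ or $c$ is multiplied by a
positive number, because $G_{s\rho}(sc)=sG_\rho(c)$. It is also unchanged under
\begin{equation}\label{shift}
c_\sigma\mapsto c_\sigma+(I-M_\sigma)\tau,\qquad\tau\in\R^4.
\end{equation}
Indeed, for large $\rho$ this change translates the orbits starting in $G_\rho$
by $\tau$, and alters $\omega$ by at most $C|\tau|$.

\begin{lemma}\label{avoid}
Fix a positive $m$. The pair $(F_\kappa,m)$ is regular for almost every $\kappa$
that is admissible and non-degenerate.
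\end{lemma}

\begin{proof}
It suffices to treat a neighbourhood $J$ of each such $\kappa_0$, since
countably many of these neighbourhoods cover all of them. Take $K,J,\lambda,R_0$
from lemma \ref{growth}, and choose an integer $q$ with $2^{6/q}<\lambda$. Put
$K_0=K\cap\{\ell y\ge R_0\}$. Call $y$ {\it ambiguous} if $y_5/y_3\in J$.

{\it Step 1: ambiguous points are rare.} After shrinking $J$ and increasing
$R_0$, at most six of any $q$ consecutive points of an orbit of $F_\kappa$ in
$K_0$ are ambiguous, for all $\kappa\in J$. Otherwise there is a sequence of
counterexamples with $J$ shrinking to $\kappa_0$ and $\ell y\to\infty$. Along a
subsequence the word and seven ambiguous times are constant, and $y/\ell y$
converges. After division by $\ell y$ the constants $c_\sigma$ disappear in the
limit. We obtain non-zero vectors $M_{w|j}y^0\in K$, seven of which satisfy
$\varphi_{\kappa_0}=0$. This contradicts lemma \ref{hits}.

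{\it Step 2: counting itineraries.} Fix $y\in K_0$ and let $\kappa$ range over
$J$. The itineraries of $y$ form a binary tree. A word of length $n$ in this
tree determines the point $F_\kappa^ny$, because the two affine branches do not
depend on $\kappa$. The tree can branch only where this point is ambiguous. By
step 1, each path of length $n$ has at most $6\lceil n/q\rceil$ branchings.
Hence $F_\kappa^ny$ takes at most $2^{6\lceil n/q\rceil}$ values.

Each value $y'$ has all coordinates at least $\gamma\lambda^n\ell y$. The
inequality $|y_5'-\kappa y_3'|\le\rho(n+1)^2$ confines $\kappa$ to an interval
of length $2\rho(n+1)^2/y_3'$. Since $2^{6/q}<\lambda$, there is $\vartheta<1$
such that
\begin{equation}\label{bad}
\vol\{\kappa\in J:\ |\varphi_\kappa(F_\kappa^ny)|\le\rho(n+1)^2\}
\le C\rho\,\vartheta^n/\ell y.
\end{equation}

{\it Step 3: late times.} Fix $\rho$ and $Z$, and let $y=km+z$ with $z\in Z$ and
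$k$ a large integer. Then $y\in K_0$, and all coordinates of $F_\kappa^ny$
exceed $\rho(n+1)^2$ for every $n$. Let $b_k(\kappa)$ be the volume of those
$z\in Z$ for which $|\varphi_\kappa(F_\kappa^ny)|\le\rho(n+1)^2$ for some
$n>\sqrt{\ln k}$. By (\ref{bad}) and Fubini's theorem,
$$\int_Jb_k\,d\kappa\le Ck^{-1}\vartheta^{\sqrt{\ln k}}.$$
The right side is summable in $k$. Hence $b_k(\kappa)\to0$ for almost every
$\kappa\in J$.

{\it Step 4: early times.} Let $m^n$ be the orbit of $m$ under the map with
$c=0$. Its coordinates are bounded below by some $\gamma>0$, and $m^n$ is one of
the $2^n$ vectors $M_wm$. So the set of $\kappa\in J$ with
$|\varphi_\kappa(m^n)|<4^{-n}$ has measure at most $2^{1-n}/\gamma$. Only
countably many $\kappa$ give $\varphi_\kappa(m^n)=0$ for some $n$. By the
Borel--Cantelli lemma, for almost every $\kappa$ there is $\gamma_\kappa>0$ with
$\omega(m^n)\ge\gamma_\kappa4^{-n}$ for all $n$.

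Let $\Lambda\ge2$ bound the norms of $M_L$ and $M_R$. As long as the two
itineraries agree, $F_\kappa^n(km+z)=km^n+O(\Lambda^n)$, and therefore
$$\omega(F_\kappa^n(km+z))\ge\gamma_\kappa k4^{-n}-C\Lambda^n.$$
For large $k$ and $n\le\sqrt{\ln k}$ the first term dominates. By induction the
itineraries agree up to that time, and the right side exceeds $\rho(n+1)^2$.
Together with step 3 this proves regularity.
\end{proof}

\subsection{From the affine map to the flow}

Put $m_\nu=Q_\nu\one$ for $\nu\in\cE$. These vectors are positive.

\begin{lemma}\label{transfer}
If the system is non-resonant and $(F,m_\nu)$ is regular for all $\nu\in\cE$,
then $\cX$ is p.a.s.
\end{lemma}

\begin{proof}
Fix $\delta>0$, $\nu\in\cE$ and $Z=[0,h]^4$. We first show that, uniformly for
$|r|$ sufficiently small,
\begin{equation}\label{sect}
\vol\{\eta\in R\one+Z:\ \hbox{the point }(r,\eta)\in\Sigma_\nu
\hbox{ is not in }\cB_\delta(\cX)\}\to0\quad\hbox{as }R\to\infty.
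\end{equation}
Given $z^0$, put $z^1=Q_\nu z^0+c_\nu$ and $z^{k+1}=F(z^k)$ for $k\ge1$. Let
$T_k$ be the matrix of step $k$, and let $(\Psi_k^r,\Psi_k^y)$ be its remainder
from lemma \ref{fine}. For $\nu=12$, step $0$ is the identity, so $c_{12}=0$,
$\Psi_0^y=0$ and $r^1=r$. Let $\Lambda\ge2$ bound the norms of all these
matrices and their inverses. Take $\rho$ large and $R>\rho$. By regularity, the
volume of
$$\Gamma=\{z^0\in R\one+Z:\ z^1\in G_\rho\}$$
tends to $h^4$ as $R\to\infty$. For each $n$, the set $\Gamma$ lies in the open
set $U_n$ where $\min_lz_l^0>\rho$ and $\omega(z^k)>\rho k^2$ for $1\le k\le n$.
The matrices $T_0,\ldots,T_n$ are locally constant on $U_n$.

For $z^0\in U_n$ we seek a true orbit $(r^k,z^k+u^k)$ with $r^0=r$ and
$u^{n+1}=0$. This amounts to solving, for $0\le k\le n$,
\begin{equation}\label{fix}
u^k=-\sum_{j=k}^n(T_j\cdots T_k)^{-1}\Psi_j^y(r^j,z^j+u^j),\qquad
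r^{k+1}=\Psi_k^r(r^k,z^k+u^k).
\end{equation}
Consider the box $|u^k|\le1$, $|r^k|\le\bar r$ with the supremum norm. We have
$|\partial z^j/\partial z^0|\le\Lambda^j$. By lemma \ref{fine}, the right sides
of (\ref{fix}) and their derivatives with respect to the unknowns and to $z^0$
are bounded by
$$\varepsilon_\rho=C\sum_{j\ge0}\Lambda^{2j+1}e^{-\theta\rho\max(1,j^2)}.$$
(For $\nu=12$ the value $r^1=r$ is prescribed and is not an unknown.) This bound
is independent of $n$ and tends to zero as $\rho\to\infty$. By the contraction
principle, (\ref{fix}) has a unique solution in the box. It is $C^1$ in $z^0$,
and $|u^0|$ and $|\partial u^0/\partial z^0|$ are at most $2\varepsilon_\rho$.

The map $z^0\mapsto z^0+u^0$ is injective on $U_n$. Indeed, its value determines
the true orbit, hence the matrices $T_k$ and the point $z^{n+1}$, and these
determine $z^0$. Its Jacobian is at least $1-C\varepsilon_\rho$. Let $\Gamma_n$
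be the set of $\eta$ within $2\varepsilon_\rho$ of $R\one+Z$ whose true orbit
satisfies $\omega\ge\rho k^2/2$ at the steps $1\le k\le n$. It contains the
image of $\Gamma$, so $\vol\Gamma_n\ge(1-C\varepsilon_\rho)\vol\Gamma$. The sets
$\Gamma_n$ decrease, so their intersection obeys the same bound. By lemma
\ref{fine} this intersection lies in $\cB_\delta(\cX)$ when $\rho$ is large and
$|r|$ is small. Letting $R\to\infty$ and then $\rho\to\infty$ gives
(\ref{sect}).

Now consider the part $|r|<\varepsilon$, $0<x_l<\varepsilon$ of $\Sigma_\nu$.
There $\eta=R\one+z$ with $R=-\ln\varepsilon$ and $z>0$. Normalised Lebesgue
measure has density $e^{-\sum z_l}\le1$ in $z$, and the complement of $Z$ has
mass at most $4e^{-h}$. Since $h$ is arbitrary, (\ref{sect}) shows that the
points of this part outside $\cB_\delta(\cX)$ have measure $o(\varepsilon^5)$.

Finally, $\vol B_\varepsilon(\cX)\ge\gamma\varepsilon^5$. For fixed small $s$
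and $\varepsilon<s$, the points of $B_\varepsilon(\cX)$ within distance $s$ of
an equilibrium have volume at most $Cs\varepsilon^5$. The others are carried in
bounded time, forwards or backwards, to $O(\varepsilon)$-neighbourhoods of the
connections in the sections $\Sigma_\nu$. Their part outside $\cB_\delta(\cX)$
therefore has volume $o(\varepsilon^5)$. Let $\varepsilon\to0$ and then
$s\to0$.
\end{proof}

\subsection{Variation of the eigenvalues}

It remains to realise the variation of $\kappa$ in lemma \ref{avoid} without
changing the direction of $m_\nu$. With $a,d$ as in lemma \ref{coord}, put
$b=a+d+\one$. The second case of the next lemma will be used in section
\ref{sec5}.

\begin{lemma}\label{vary}
Let $c$ be either constant, or of the form $c_\sigma=k_\sigma b$ with $k_\sigma$
a continuous function of $M_\sigma$. For almost every $\mu$ such that
$\lambda_L,\lambda_R>1$ and (\ref{U}) fails, all seven pairs $(F,m_\nu)$ are
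regular.
\end{lemma}

\begin{proof}
After removing a null set, lemmas \ref{coord}, \ref{alt} and \ref{hits} give
$\det H\ne0$, a vector $\ell>0$ with $\ell H>0$, and non-degeneracy. We have
$\tilde M_\sigma\mu_2=0$ and $\mu_2=|\mu_{21}|(a-\be_1)$. Also $\be_2$ is fixed
by every $N_{ji}$ except $N_{12}$. Hence
\begin{equation}\label{e12}
\tilde M_\sigma\be_1=M_\sigma a,\qquad\tilde M_\sigma\be_2=d.
\end{equation}
This gives the second column of the following table, where $g=a+\one-\be_3$. The
third column defines a vector field on $\cP$, with all other coordinates of
lemma \ref{coord} held constant.
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\nu&m_\nu&(\dot a,\dot d)&\dot\kappa\\\hline
12&\one&(\be_5,-\be_5)&1/a_3\\
23&M_Lg&(g,-g)&1/a_3\\
34&M_La+d+\be_5+\be_6&(\be_5,-\be_5)&1/a_3\\
41&d+\one-\be_4&(b,0)&\bigl((d_5+1)a_3-(d_3+1)a_5\bigr)/a_3^2
\end{array}$$
Along the integral curves in row $\nu$, the matrices $M_L,M_R$ are constant, and
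$m_\nu$ and $b$ change only by positive factors. (For $\nu=34$ use
$M_L\be_5=\be_5$.) Moreover, $\dot\kappa\ne0$ on an open set of full measure. By
lemma \ref{avoid} and the scaling invariance of regularity, the remaining $\mu$
for which $(F,m_\nu)$ is not regular meet every integral arc in this open set in
a null set. They form a Borel set, which is null by Fubini's theorem in flow
boxes. The connections $25$, $56$ and $61$ are treated by exchanging $(3,4)$
with $(5,6)$.
\end{proof}

Lemmas \ref{transfer} and \ref{vary} prove theorem \ref{main}(b). The
exceptional pairs $(\mu,c)$ form a Borel set with null slices, so they form a
null set. This completes the proof of the theorem.

\begin{remark}
{\rm An exceptional set in (b) is unavoidable. If $\mu_{23}=\mu_{25}$, then
$\varphi(R\one+z)=z_5-z_3$ for all $R$. A fixed proportion of the points near
the connection $12$ then have $|\varphi|\le1$, and these leave $\xi_2$ away from
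both outgoing connections. So $\cX$ is not p.a.s.}
\end{remark}

\section{Examples}\label{sec5}

\subsection{The cubic system}

Consider the family used in \cite{op21}, written with the overall sign that
makes the equilibria radially attracting:
\begin{equation}\label{cubic}
\dot x_i=x_i\Bigl(1-\sum_j\beta_{ij}x_j^2\Bigr),\qquad\beta_{ii}=1.
\end{equation}
Here $\mu_{ji}=1-\beta_{ij}$. The network exists for every $\mu\in\cP$: in the
plane of $ji\in\cE$, trajectories are bounded, the origin repels, and
\begin{equation}\label{w}
\dot w=\mu_{ji}x_j^2+|\mu_{ij}|x_i^2,\qquad w=\ln(x_i/x_j).
\end{equation}
In this family $c$ is a function of $\mu$, so theorem \ref{main}(b) does not
apply directly.

\begin{theorem}\label{LV}
For almost every $\mu\in\cP$ with $\lambda_L,\lambda_R>1$, the following are
equivalent for system (\ref{cubic}): $\cX$ is f.a.s.; $\cX$ is p.a.s.;
condition (\ref{U}) fails.
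\end{theorem}

\begin{proof}
The radial eigenvalues equal $-2$, so (\ref{cubic}) is non-resonant for almost
every $\mu$. By theorem \ref{main}(a) and lemmas \ref{transfer} and \ref{vary},
it suffices to show that, up to a change (\ref{shift}),
\begin{equation}\label{cLV}
c_\sigma=k_\sigma b,\qquad k_\sigma=-\tfrac12\ln\det A_\sigma.
\end{equation}
Let $\eta_l=-\ln x_l$ in the original coordinates. As in the usual passage from
Lotka--Volterra to replicator equations \cite{hs98}, we work modulo the vector
$\one_6=(1,\ldots,1)$. Then $\dot\eta=-\sum_jx_j^2\mu_j$.

Let the connection $ji$ cross $\Sigma_{ji}$ at time $0$, with $w=w_0$. By
(\ref{w}), along the connection
$$T^+=\int_0^\infty x_j^2\,dt=\frac{\ln(1+\chi)}{2\mu_{ji}},\qquad
T^-=\int_{-\infty}^0x_i^2\,dt=\frac{\ln(1+1/\chi)}{2|\mu_{ij}|},\qquad
\chi=\frac{\mu_{ji}}{|\mu_{ij}|}e^{-2w_0}.$$
On $\Sigma_{ji}$ put $\hat\eta=\eta-T^+\mu_j+T^-\mu_i$. As the point approaches
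the connection,
\begin{equation}\label{kji}
\hat\eta_j-\hat\eta_i\to w_0+\tfrac12\ln\chi=\tfrac12\ln(\mu_{ji}/|\mu_{ij}|).
\end{equation}
Consider a passage from $\Sigma_{hj}$ to $\Sigma_{ji}$ that tends to the
network. The integrals of $x_h^2$ and $x_i^2$ over it tend to $T^+$ of $hj$ and
$T^-$ of $ji$, respectively. The integrals of $x_l^2$, $l\ne h,j,i$, tend to
zero. These limits hold because each non-radial coordinate grows or decays
exponentially near $\xi_j$. So $\hat\eta$ changes by a multiple of $\mu_j$, up
to $o(1)$.

The connections other than $23$ and $25$ form a spanning tree of the graph. By
adding a constant vector to $\hat\eta$ we can make the limits (\ref{kji}) vanish
on them. The sums of these limits around the cycles do not change. By
(\ref{det}), the limits on $23$ and $25$ become $k_L$ and $k_R$.

Represent $\hat\eta$ on $\Sigma$ by $(0,0,y)+o(1)$. This $y$ differs from the
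coordinate in lemma \ref{fine} by a constant vector plus $o(1)$, which changes
$c$ as in (\ref{shift}). On $\Sigma_{23}$, the representative with
$\hat\eta_3=0$ is $N_{23}((0,0,y)+k_L\one_6)+o(1)$. The remaining passages are
given by $N_{34}$, $N_{41}$ and $N_{12}$. The same argument applies to $\cC_R$.
By (\ref{e12}),
$$c_\sigma=k_\sigma\tilde M_\sigma\one_6=k_\sigma\bigl(M_\sigma(a+\one)+d\bigr).$$
Apply (\ref{shift}) with $\tau_l=k_L(a_l+1)$ for $l=3,4$ and
$\tau_l=k_R(a_l+1)$ for $l=5,6$. Then
$(I-M_\sigma)\tau=k_\sigma(I-M_\sigma)(a+\one)$, and (\ref{cLV}) follows.
\end{proof}

\subsection{An unstable network, and a stable one without stable omnicycles}

For $\alpha>1$ define a boundary point $\mu^\alpha$ of $\cP$ by
$$\mu_{ji}=1\ \ (ji\in\cE),\quad\mu_{21}=\mu_{32}=\mu_{52}=-1,\quad
\mu_{43}=\mu_{65}=-\alpha,\quad\mu_{14}=\mu_{16}=-\tfrac14,$$
with all other $\mu_{ji}$ equal to zero.

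\begin{theorem}\label{ex}
\begin{itemize}
\item[(a)] For all $\mu\in\cP$ close to $\mu^{3/2}$ we have
$\lambda_L,\lambda_R>1$, and $\cX$ is completely unstable.
\item[(b)] For all $\mu\in\cP$ close to $\mu^3$ we have
$\lambda_L,\lambda_R>1$, and (\ref{U}) fails. If the system is non-resonant and
$\delta$ is small, each itinerary is followed only by a null subset of
$\cB_\delta(\cX)$. Consequently, for almost every such $\mu$, the network in
(\ref{cubic}) is p.a.s. and no omnicycle is trail-stable.
\end{itemize}
\end{theorem}

\begin{proof}
At $\mu^\alpha$ we have
$M_Ly=(\alpha y_3,\ y_4/4,\ y_5-y_3,\ y_6+y_4/4)$, and symmetrically for $M_R$.
Hence
$$\lambda_L=\lambda_R=\alpha,\qquad\spr W=\tfrac12,\qquad
S=\begin{pmatrix}\alpha-1&-1\\-1&\alpha-1\end{pmatrix}.$$
Since $\det S=\alpha(\alpha-2)$, continuity and theorem \ref{main}(a) give (a)
and the first claim of (b).

Let $\mu$ be close to $\mu^3$. For small $\delta$, all intersections with
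$\Sigma$ of a trajectory in $\cB_\delta(\cX)$ have large $\omega$. Indeed, the
transverse coordinates must be small both on entering and on leaving the box at
$\xi_2$. At $\mu^3$ the form $\psi(y)=y_3-y_4+y_5-y_6$ increases by
$y_3+y_4/2$ under $M_L$ and by $y_5+y_6/2$ under $M_R$. So along our trajectory
$\psi$ increases by at least one on each turn, and is eventually positive. The
return map is a local diffeomorphism. It therefore suffices to show that the
points of $\Sigma\cap\cB_\delta(\cX)$ with $\psi>0$ and a given itinerary form a
null set.

For a base point $y$ and a vector $\Delta=(\Delta_r,\Delta_3,\ldots,\Delta_6)$
put
$$V=y_3+y_5,\qquad p=\frac{y_5\Delta_3-y_3\Delta_5}{V^2},\qquad
q=\frac{|\Delta_r|+|\Delta_3+\Delta_5|+|\Delta_4|+|\Delta_6|}V.$$
At $\mu^3$, apply $M_L$ to $y$ and $0\oplus M_L$ to $\Delta$. Here
$s=y_3/V\le1/2$, $V'=(1+s)V$, and
$\Delta_3'+\Delta_5'=(1+s)(\Delta_3+\Delta_5)+Vp$. Thus
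$$|p'|=\frac{3|p|}{(1+s)^2}\ge\frac43|p|,\qquad q'\le q+|p|.$$
The same inequalities hold for $M_R$. So the cone $q\le4|p|$ is mapped into
$q'\le\frac{15}4|p'|$.

Take two points with the same itinerary and $\psi>0$, and let $\Delta$ be their
difference. The region where $|r|\le\bar r$, $\omega\ge\rho$ and $\sigma$ is
fixed is convex. By lemma \ref{fine} and the mean value theorem, each return
multiplies $\Delta$ by a matrix close to $0\oplus M_\sigma$. The condition
$\psi>0$ keeps $y/V$ bounded, and $|p|+q$ is uniformly equivalent to
$|\Delta|/V$. Hence, for $\mu$ close to $\mu^3$ and small $\delta$, the cone
$q\le4|p|$ is still invariant, and $|p'|\ge\frac54|p|$ in it.

Suppose that the two points differ by a non-zero multiple of $\be_3-\be_5$. Then
$q=0$ and $p\ne0$ with either point as the base. So both values of $|p|$ grow
exponentially along the two orbits $y$ and $\tilde y$. But their product is
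$(y_3/V-\tilde y_3/\tilde V)^2\le1$, a contradiction. The set in question thus
meets each line parallel to $\be_3-\be_5$ at most once, and is null. The last
claim follows from theorem \ref{LV}.
\end{proof}

\begin{remark}
{\rm By (\ref{ML}), $W_{44}>\mu_{14}\mu_{32}/(\mu_{12}\mu_{34})$. So (\ref{U})
fails whenever $\mu_{14}\mu_{32}\ge\mu_{12}\mu_{34}$. All the parameter sets
tabulated in \cite{op21} satisfy this inequality, so the simulations there did
not enter the unstable region.}
\end{remark}

\section{Conclusion}

When the dominant eigenvalues of both transition matrices exceed one, stability
of the two-cycle network is decided, for almost every system, by the single
matrix $M_L+M_R-2I$. The network is either completely unstable or predominantly
asymptotically stable. The stable case includes systems in which no omnicycle is
trail-stable, so it cannot be detected by testing periodic switching patterns.

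Two cases remain open. We have not treated $\lambda_L\le1$ or $\lambda_R\le1$.
We also have not decided fragmentary stability on the exceptional null set when
(\ref{U}) fails. This set includes the systems with a symmetry exchanging the
two cycles.

\end{document}
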